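\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[centering, hmargin=1.1in, vmargin=1.3in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title[$(1,2)$-polarized Kummer surfaces]{A short proof of Mehran's
theorem on $(1,2)$-polarized Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehran showed that the Kummer surface of a generic $(1,2)$-polarized
abelian surface doubly covers a weak del Pezzo surface, compatibly with
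the six-line model of a Jacobian Kummer surface. We deduce this from the
divisor of one rational function, the ratio of two of the six lines. The
proof applies to every curve of genus two.
\end{abstract}

\maketitle

\section{Introduction}

The Kummer surface $\Kum(A)$ of a complex abelian surface $A$ is the
minimal resolution of $A/\pm1$. It is a K3 surface, and its sixteen
exceptional curves are called its nodes. When $A$ is a Jacobian,
$\Kum(A)$ is a double plane branched along a union of six lines
$\mathcal S=l_1+\dots+l_6$ \cite{Hudson}.

Split $\mathcal S$ into a conic $C=l_i+l_j$ and a quartic $Q$. The eight
nodes lying over $C\cap Q$ form the branch curve $\Delta_{ij}$ of a
double cover of $\Kum(A)$. For generic $A$, Mehran
\cite[Theorems 1.1 and 5.2]{Mehran} proved that the minimal model of this
cover is a Kummer surface which can also be reached from the plane by
branching first along $Q$ and then along $C$. She builds the second
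surface, finds sixteen disjoint rational curves on it, and applies
Nikulin's characterization of Kummer surfaces \cite{Nikulin}. She then
divides by a symplectic involution and recognizes the quotient from an
elliptic fibration and sixteen further curves. We show instead that both
surfaces have the function field $\CC(\Kum(A))(\sqrt{l_i/l_j})$. This
requires neither Nikulin's results, nor generators of a N\'eron--Severi
lattice, nor an elliptic fibration, and no curves have to be found.

The ingredients have been used before. For a smooth conic and a smooth
quartic, the $(\mathbb Z/2)^2$-cover of the plane that we meet goes back
to van Geemen and Sarti \cite[\S3.5]{vGS}; see also \cite{CG,GP}. The
functions $l_i/l_j$ are familiar from the Cassels map in two-descent on
Jacobians \cite{CF,FTvL}. The map between the two Kummer surfaces appears
as a quadratic base change of elliptic fibrations in
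\cite[\S5]{Mehran} and, with explicit equations, in the work of Clingher
and Malmendier \cite{CM}; see also \cite{CMS,CLMP}. Both \cite{CM} and
\cite{CLMP} refer to Mehran for the link between the curves $\Delta_{ij}$
and isogenies. Our observation is that the divisor of $l_i/l_j$ proves
this link and the decomposition together.

Section 2 gives a condition under which adjoining a square root to the
function field of a Kummer surface produces another Kummer surface.
Section 3 recalls the six-line model, and in Section 4 we check the
condition for $l_i/l_j$. Section 5 completes the proof of the theorem
below. There we also recover, for generic $A$, the elliptic fibration
with twelve fibers of type $I_2$.

\begin{theorem}\label{main}
Let $A$ be the Jacobian of any smooth curve of genus two. The rational
double cover associated to $\Delta_{ij}$ is the map
$\tau\colon\Kum(B)\dashrightarrow\Kum(A)$ induced by an isogeny of degree
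two from a $(1,2)$-polarized abelian surface $B$. It fits into a
commutative diagram
$$\xymatrix{\Kum(B)\ar@{-->}[d]_{\tau}\ar[r]^-{\varphi}& T\ar[d]^{\zeta}\\
\Kum(A)\ar[r]^-{\phi}&\PP^2}$$
in which $\phi$, $\zeta$ and $\varphi$ are the canonical resolutions of
the double covers with branch curves $\mathcal S$, $Q$ and $\zeta^*C$.
The surface $T$ is a weak del Pezzo surface of degree two.
\end{theorem}

\section{Square roots and Kummer surfaces}

All surfaces are complex, projective and irreducible. We use three
textbook facts about smooth surfaces; see \cite[I.17, III.7, V.22]{BHPV}
for the first two and \cite[Theorem V.19]{Beauville} for the third.

\begin{enumerate}
\item[(a)] If $f\in\CC(V)$ is not a square, the normalization of $V$ in
$\CC(V)(\sqrt f)$ is a double cover, branched exactly along the curves on
which $f$ has odd order. It is \'etale if there is no such curve. If
$\Pic(V)$ has no torsion, as for rational and K3 surfaces, a double cover
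is determined by its branch curve.

\item[(b)] Let $D\in|2M|$ be a reduced curve on $V$ with at worst
ordinary double points. The canonical resolution $g\colon X\to V$ of the
corresponding double cover is obtained by blowing up these points and
taking the double cover branched along the strict transform of $D$. The
surface $X$ is smooth, and $K_X=g^*(K_V+M)$.

\item[(c)] A birational map between smooth surfaces with trivial
canonical bundle is an isomorphism (uniqueness of the minimal model).
\end{enumerate}

\begin{definition}
An \emph{even eight} on a K3 surface $Y$ is a sum $\Delta$ of eight
disjoint smooth rational curves which is divisible by two in $\Pic(Y)$.
The \emph{rational double cover} associated to $\Delta$ is the minimal
model of the double cover branched along $\Delta$, together with its
rational map to $Y$.
\end{definition}

For an abelian surface $A$, we identify $\CC(\Kum(A))$ with the field of
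even rational functions on $A$. We write $E_0$ for the node over the
origin.

\begin{lemma}\label{root}
Let $Y=\Kum(A)$ and let $f\in\CC(Y)^*$ have order zero along $E_0$.
Suppose that $f$ has odd order along some curve, and that all such curves
are nodes. Then there is an isogeny $p\colon B\to A$ of degree two such
that, as extensions of $\CC(Y)$,
$$\CC(\Kum(B))=\CC(Y)(\sqrt f).$$
\end{lemma}

\begin{proof}
The quadratic extensions $\CC(A)$ and $\CC(Y)(\sqrt f)$ of $\CC(Y)$ are
different, since only the first is ramified along $E_0$. So $f$ is not a
square on $A$. Outside the sixteen two-torsion points, $A$ is \'etale
over the complement of the nodes, so $f$ has even order along every curve
of $A$. By (a), adjoining $t=\sqrt f$ to $\CC(A)$ defines a connected
\'etale double cover $p\colon B\to A$. If $A=\CC^2/\Lambda$, then
$B=\CC^2/\Lambda'$ for a sublattice $\Lambda'$ of index two, and $p$ is
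an isogeny.

As $f$ is even, $t(-z)=\pm t(z)$. Blow up the origin of $B$. The
exceptional curve maps onto $E_0$, so $t$ restricts to a nonzero rational
function on it. Since $-1$ fixes this curve pointwise, the sign is $+$.
Hence $\CC(Y)(t)\subset\CC(\Kum(B))$. These fields are equal, because
$\CC(B)$ has degree two over each of them.
\end{proof}

\section{The six-line model}

From now on, $A$ is the Jacobian of a smooth curve $\Gamma$ of genus two,
$\Theta$ is a symmetric theta divisor, and $Y=\Kum(A)$. We recall the
classical construction that defines $\phi$ and $\mathcal S$; see
\cite{Hudson} or \cite[\S10.3]{Dolgachev}.

The system $|2\Theta|$ embeds $A/\pm1$ in $\PP^3$ as a quartic.
Projection from the image of the origin gives a morphism
$\phi\colon Y\to\PP^2$, which is the canonical resolution of the double
cover branched along six distinct lines $\mathcal S=l_1+\dots+l_6$. These
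lines touch the smooth conic $W=\phi(E_0)$ at points $a_1,\dots,a_6$, and
$\Gamma$ is the double cover of $W$ branched at these points. Being
tangent to $W$, no three of the lines are concurrent. The fifteen nodes
other than $E_0$ are the curves $E_{ij}=E_{ji}=\phi^{-1}(p_{ij})$, where
$p_{ij}=l_i\cap l_j$.

Once the points $p_{ij}$ are blown up, the total transform of $l_i$
consists of its strict transform, which belongs to the branch curve, and
of five exceptional curves, which do not. Therefore
\begin{equation}\label{line}
\phi^*l_i=2R_i+\sum_{k\ne i}E_{ik},
\end{equation}
where $R_i$ is the ramification curve over $l_i$. We also write $l_i$ for
a linear form defining this line.

\section{The fifteen $(1,2)$-polarized covers}

For $i<j$, the sum of the eight nodes considered in the introduction is
$$\Delta_{ij}=\sum_{k\ne i,j}(E_{ik}+E_{jk}).$$

\begin{prop}\label{cover}
The divisor $\Delta_{ij}$ is an even eight. Its rational double cover is
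the map $\tau\colon\Kum(B_{ij})\dashrightarrow Y$ induced by an isogeny
$p\colon B_{ij}\to A$ of degree two. The polarization $p^*\Theta$ has
type $(1,2)$, and
$$\CC(\Kum(B_{ij}))=\CC(Y)\Bigl(\sqrt{l_i/l_j}\Bigr).$$
\end{prop}

\begin{proof}
By \eqref{line}, the function $f=l_i/l_j$ has on $Y$ the divisor
$$\dv(f)=2R_i-2R_j+\sum_{k\ne i,j}(E_{ik}-E_{jk}).$$
This divisor is congruent to $\Delta_{ij}$ modulo two. So $\Delta_{ij}$
is an even eight, and by (a) its double cover has function field
$\CC(Y)(\sqrt f)$. As $E_0$ does not occur in $\dv(f)$, Lemma \ref{root}
identifies this field with $\CC(\Kum(B_{ij}))$ for an isogeny
$p\colon B_{ij}\to A$ of degree two. The K3 surface $\Kum(B_{ij})$ is
thus the minimal model of the double cover. Finally $p^*\Theta$ is ample,
and its type $(d_1,d_2)$ satisfies $2d_1d_2=(p^*\Theta)^2=4$.
\end{proof}

\begin{remark}
Every $(1,2)$-polarized abelian surface $B$ containing no elliptic curve
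arises in this way. Indeed, $B$ has an isogeny of degree two onto a
principally polarized surface $A=\CC^2/\Lambda$, and such a surface is
either a product of elliptic curves or a Jacobian
\cite[4.1.2 and 11.8.2]{BL}. Here it must be a Jacobian. The sublattice
defining $B_{ij}$ determines $\tau$, and hence its branch curve
$\Delta_{ij}$. The fifteen divisors $\Delta_{ij}$ are distinct, so they
account for all fifteen sublattices of index two in $\Lambda$.
\end{remark}

\section{The weak del Pezzo surface and its elliptic pencil}

After renumbering the lines, we may take $B=B_{12}$, $C=l_1+l_2$ and
$Q=l_3+l_4+l_5+l_6$. Put
$$F=\CC(\PP^2),\qquad f=\frac{l_1}{l_2},\qquad
q=\frac{l_3l_4l_5l_6}{l_2^4}.$$
Let $\zeta\colon T\to\PP^2$ be the canonical resolution of the double
cover branched along $Q$, and let $H$ be the class of a line. By (b),
$$-K_T=\zeta^*H.$$
This class is nef with square two, which is to say that $T$ is a weak del
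Pezzo surface of degree two. In particular $T$ is rational
\cite[\S8.1]{Dolgachev}. Since $p_{12}\notin Q$, the map $\zeta$ is
\'etale over $p_{12}$. Let $\widetilde T$ be the blowup of $T$ at the two
points over $p_{12}$.

The next proposition is needed only for Corollary \ref{twelve}. Its
hypothesis holds when $Y$ is generic in the sense of \cite{Mehran}, that
is, of Picard number $17$. In that case $A$ has Picard number one, so it
carries no curve of square zero.

\begin{prop}\label{pencil}
If $A$ contains no elliptic curve, then $f\colon\widetilde T\to\PP^1$ is
an elliptic fibration with a section. It has exactly six singular fibers,
all of type $I_2$, and the fibers over $0$ and $\infty$ are smooth.
\end{prop}

\begin{proof}
The fibers are isomorphic to the curves $\zeta^*m$, where $m$ is a line
through $p_{12}$, and the exceptional curves of $\widetilde T\to T$ are
sections. If $m$ avoids the six double points of $Q$, as $l_1$ and $l_2$
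do, then $\zeta^*m$ is a double cover of $m$ branched at four distinct
points. It is smooth of genus one.

Suppose that $m$ contains exactly one double point of $Q$. Its total
transform in the blown-up plane consists of two smooth rational curves
crossing at a point off the branch curve, and each of them meets the
branch curve transversally in two points. So $\zeta^*m$ consists of two
smooth rational curves crossing at two points, and has type $I_2$.

It remains to see that $m$ cannot contain two double points of $Q$. As
$m$ is not a component of $Q$, we may suppose that these are $p_{34}$ and
$p_{56}$. The polars of $p_{12},p_{34},p_{56}$ with respect to $W$ are
the chords $a_1a_2$, $a_3a_4$, $a_5a_6$, which would then pass through a
common point, necessarily off $W$. Projection from this point is a double
cover $W\to\PP^1$, given in suitable coordinates by $x\mapsto x^2$. Thus
$\Gamma$ would have an equation $y^2=g(x^2)$, with $g$ a cubic with
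distinct roots. It would cover the elliptic curve $y^2=g(u)$, and $A$
would contain an elliptic curve.
\end{proof}

In view of Proposition \ref{cover}, the following statement completes the
proof of Theorem \ref{main}. The curve $\Gamma$ is again arbitrary.

\begin{theorem}\label{square}
Let $\varphi\colon X\to T$ be the canonical resolution of the double
cover branched along $\zeta^*C$. There is an isomorphism $X\simeq\Kum(B)$
under which $\zeta\circ\varphi=\phi\circ\tau$.
\end{theorem}

\begin{proof}
The lines $l_1$ and $l_2$ meet $Q$ transversally at smooth points, and
they meet each other off $Q$. Hence $\zeta^*C\in|2\zeta^*H|$ is the sum
of two smooth curves crossing transversally at the two points over
$p_{12}$. By (b),
$$K_X=\varphi^*(K_T+\zeta^*H)=0.$$
Comparing branch curves, we obtain from (a)
$$\CC(T)=F(\sqrt q),\qquad \CC(X)=\CC(T)(\sqrt f),\qquad
\CC(Y)=F(\sqrt{fq}).$$
Together with Proposition \ref{cover}, this gives
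$$\CC(X)=F(\sqrt q,\sqrt f)=F(\sqrt{fq},\sqrt f)=\CC(Y)(\sqrt f)
=\CC(\Kum(B))$$
as extensions of $F$. So there is a birational map
$X\dashrightarrow\Kum(B)$ commuting with the maps $\zeta\circ\varphi$ and
$\phi\circ\tau$ to $\PP^2$. It is an isomorphism by (c).
\end{proof}

\begin{corollary}\label{twelve}
If $A$ contains no elliptic curve, then $\Kum(B)$ inherits from
$\widetilde T$ an elliptic fibration with a section and with exactly
twelve singular fibers, all of type $I_2$.
\end{corollary}

\begin{proof}
By construction, $X$ is the double cover of $\widetilde T$ branched along
the smooth fibers $f=0$ and $f=\infty$. It is therefore the pullback of
the fibration of Proposition \ref{pencil} by $t\mapsto t^2$. Sections
pull back to sections, and the fiber over $t$ is the fiber of
$\widetilde T$ over $t^2$. Each of the six singular fibers thus occurs
twice.
\end{proof}

\begin{remark}
The contraction of $T$ to a plane indicated in \cite{Mehran} can be
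written down. Choose coordinates in which the double cover branched along
$Q$ is
$$z^2=(u+v+w)(u+v-w)(u-v+w)(u-v-w).$$
Consider on $T$ the strict transforms of
$$\{u=0,\ z=v^2-w^2\},\quad\{v=0,\ z=w^2-u^2\},\quad\{w=0,\ z=u^2-v^2\},$$
and the four ramification curves over $l_3,\dots,l_6$. Each maps
isomorphically to a line, so it has degree $-1$ against $K_T$ and is a
$(-1)$-curve. The seven curves are disjoint: the coordinate lines meet
$Q$ only at the blown-up points, and over each coordinate vertex the two
values of $z$ are opposite and nonzero. Contracting them gives a rational
surface with $K^2=9$. Hence $T$ is the blowup of $\PP^2$ at seven
distinct points.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Beauville} A. Beauville, \emph{Complex algebraic surfaces},
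2nd ed., Cambridge University Press, 1996.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian
varieties}, 2nd ed., Springer, 2004.

\bibitem{CG} C. Camere and A. Garbagnati, \emph{On certain isogenies
between K3 surfaces}, arXiv:1905.08859.

\bibitem{CF} J. W. S. Cassels and E. V. Flynn, \emph{Prolegomena to a
middlebrow arithmetic of curves of genus $2$}, Cambridge University
Press, 1996.

\bibitem{CLMP} A. Clingher, A. Logan, A. Malmendier and F. Poon,
\emph{Genus-$3$ curves with isotrivial Prym varieties}, arXiv:2612.37072.

\bibitem{CM} A. Clingher and A. Malmendier, \emph{On the geometry of
$(1,2)$-polarized Kummer surfaces}, arXiv:1704.04884.

\bibitem{CMS} A. Clingher, A. Malmendier and T. Shaska, \emph{On
isogenies among certain abelian surfaces}, arXiv:1901.09846.

\bibitem{Dolgachev} I. Dolgachev, \emph{Classical algebraic geometry: a
modern view}, Cambridge University Press, 2012.

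\bibitem{FTvL} E. V. Flynn, D. Testa and R. van Luijk,
\emph{Two-coverings of Jacobians of curves of genus two},
arXiv:0905.1242.

\bibitem{GP} A. Garbagnati and M. Penegini, \emph{Hodge structures of K3
type of bidouble covers of rational surfaces}, arXiv:2212.11566.

\bibitem{vGS} B. van Geemen and A. Sarti, \emph{Nikulin involutions on K3
surfaces}, Math. Z. \textbf{255} (2007), 731--753.

\bibitem{Hudson} R. W. H. T. Hudson, \emph{Kummer's quartic surface},
Cambridge University Press, 1905.

\bibitem{Mehran} A. Mehran, \emph{Kummer surfaces associated to
$(1,2)$-polarized abelian surfaces}, Nagoya Math. J. \textbf{202} (2011),
127--143. Numbering as in arXiv:0805.0111.

\bibitem{Nikulin} V. V. Nikulin, \emph{On Kummer surfaces}, Math. USSR
Izv. \textbf{9} (1975), 261--275.

\end{thebibliography}

\end{document}
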